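\documentclass{amsart}

\usepackage{mathrsfs,amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\pO}{\partial\Omega}
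\newcommand{\dbar}{\overline{\partial}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Exact boundary problems for elliptic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze and Seiler proved that an elliptic complex on a compact manifold with
boundary can be completed, by trace operators and global projections, to a
morphism with Fredholm mapping cone. We show that the cone can be made exact and
the trace operators surjective, so that the complex with homogeneous boundary
conditions is itself exact. An exact problem without projections exists if, and
only if, the Atiyah-Bott obstruction vanishes. For complexes of differential
operators the conditions can be taken to act on the Cauchy data, up to a smoothing
term. A Fredholm problem without this term exists if, and only if, the complex has
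a fundamental solution modulo finite rank in Boutet de Monvel's calculus. Unlike
for a single operator, this can fail. It fails for a complex on the disc with
vanishing Atiyah-Bott obstruction, and for the Dolbeault complex of a line bundle
over a spherical shell in $\C^2$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper deals with the existence of well-posed boundary problems for a complex
$\fA$ of differential or pseudodifferential operators $A_j$ on a compact manifold
$\Omega$ with boundary. We assume that the principal symbols of the $A_j$ form an
exact sequence. A boundary problem is a morphism $\bT$, made up of trace operators
$T_j$, from $\fA$ to a complex $\fQ$ of pseudodifferential operators $Q_j$ on
$\pO$; the $Q_j$ may act between ranges of pseudodifferential projections. The main
theorem of Schulze and Seiler \cite{SS} says that there always is a boundary
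problem whose mapping cone has finite-dimensional cohomology, and that the
projections can be avoided precisely when the obstruction of Atiyah and Bott
\cite{AB} vanishes.

For one elliptic differential operator, the theory of Calder\'on and Seeley
\cite{Seel} gives more. The boundary operator is surjective, so that homogeneous
conditions lead to a Fredholm operator, and it depends only on the Cauchy data.
Neither property is provided by \cite{SS}. An example in \cite[Section 2.2]{SS}
shows that a morphism with Fredholm cone need not have a Fredholm kernel complex.
Moreover, the trace operators constructed there integrate over $\Omega$ and need
not vanish on sections supported in the interior. We determine to what extent the
two properties can be achieved for complexes.

Our first result, Theorem \ref{thm:main}, holds for all elliptic complexes in
Boutet de Monvel's algebra \cite{Bout}. There always is a boundary problem whose
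mapping cone is \emph{exact} and whose trace operators are \emph{surjective}. Thus
$\fA$ is, within the calculus, the direct sum of $\fQ$ and the exact complex
$\ker\bT$. The system $A_ju=f$, $T_ju=g$ is solvable, without loss of regularity,
for all compatible data. Exactness causes no new obstruction to the removal of the
projections. Neither does surjectivity, unless the principal symbol of some $A_j$
is identically zero. Theorem \ref{thm:shape} determines the shortest possible
complex $\fQ$.

Our second result concerns differential operators. We show that the $T_j$ can
always be taken to be pseudodifferential operators applied to the Cauchy data, plus
an integral operator with smooth kernel (Theorem \ref{thm:cauchy}). The full
analogue of Seeley's theorem would assert that the smoothing term can be dropped at
the price of finite-dimensional cohomology. By Theorem \ref{thm:pure} this is true
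if, and only if, $\fA$ has a fundamental solution modulo operators of finite rank
in the calculus, and these ranks determine the smallest attainable cohomology. The
condition holds if $\fA$ extends to an elliptic complex on a closed manifold. For
constant coefficients, in particular for the Dolbeault complex on any smooth
bounded domain in $\C^d$, we obtain exact problems.

In general, however, the analogue of Seeley's theorem is false. In Section
\ref{sec:disc} we give counterexamples with two operators on the unit disc, for
which the Atiyah-Bott obstruction vanishes. In Section \ref{sec:dolbeault} we show
that an arbitrarily small, real-analytic perturbation of order zero of the
Dolbeault complex on a shell in $\C^2$ admits no Fredholm boundary condition that
is satisfied by all test forms, pseudodifferential or not. This complex is locally
isomorphic to the unperturbed one. The new obstruction is therefore of a global,
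analytic nature, and no condition on principal symbols can describe it.

Let us comment on earlier work. Boundary problems for pseudodifferential complexes
go back to Dynin's announcement \cite{Dyni}, whose status is discussed in
\cite{SS}. The Fredholm theory of complexes in Boutet de Monvel's algebra is
treated by Rempel and Schulze \cite{ReSc} and by Krupchyk, Tarkhanov and Tuomela
\cite{KTT}. Leder \cite{Lede} has recently developed a Hodge theory for sequences
in this calculus. The extension of the calculus by projections is due to Schulze
\cite{Schu}. For Green's formula and fundamental solutions of complexes see
Tarkhanov \cite{Tark}. In the $L^2$-theory of Br\"uning and Lesch \cite{BrLe}, Bei
\cite{Bei} constructs abstract boundary conditions with smallest possible
cohomology, provided that the minimal extensions have closed range. We make no
such assumption.

Our proofs do not use the existence theorem of \cite{SS}, but they start from its
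method: Proposition \ref{prop:exact} carries out for operators an induction that
Schulze and Seiler perform for boundary symbols. This is possible because the
calculus contains generalized inverses, a property of $\Psi^*$-algebras that goes
back to Gramsch \cite{Gram}. The removal of projections follows the algebraic
pattern of Wall's finiteness obstruction, cf.\ Ranicki \cite{Rani}.

\section{Morphisms of Hilbert space complexes}\label{sec:hilbert}

We fix notation and recall a few elementary facts.

\subsection{Homotopies and generalized inverses}

A complex $\fA$ consists of Hilbert spaces $H_j$, almost all zero, and bounded
operators $A_j:H_j\to H_{j+1}$ with $A_{j+1}A_j=0$. It is \emph{Fredholm} if the
spaces $\sH_j(\fA)=\ker A_j/\im A_{j-1}$ have finite dimension, and \emph{exact}
if they vanish. For operators $h_j:H_{j+1}\to H_j$ we write
 $$[A,h]_j=A_{j-1}h_{j-1}+h_jA_j.$$
Let $\fQ$ be a second complex, with spaces $L_j$ and operators $Q_j$. A morphism
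$\bT:\fA\to\fQ$ consists of bounded operators $T_j:H_j\to L_j$ with
$T_{j+1}A_j=Q_jT_j$. Two morphisms are \emph{homotopic} if their difference has
the form $Q_{j-1}\Theta_{j-1}+\Theta_jA_j$ with bounded $\Theta_j:H_{j+1}\to L_j$.
A morphism that is invertible up to homotopy is a \emph{homotopy equivalence}.

If an operator $A$ has closed range, $A^\dagger$ denotes its generalized inverse.
It inverts $A:(\ker A)^\perp\to\im A$ and vanishes on $(\im A)^\perp$. If all $A_j$
have closed range, as they do in a Fredholm complex, then
\begin{equation}\label{eq:hodge}
 [A,A^\dagger]_j=1-\Pi_j,\qquad A_j^\dagger A_{j+1}^\dagger=0,
\end{equation}
where $\Pi_j$ is the orthogonal projection onto
$\ker A_j\cap\ker A_{j-1}^*\cong\sH_j(\fA)$.

\subsection{Mapping cones}

The mapping cone $\fC_\bT$ is the complex of the operators
\begin{equation}\label{eq:cone}
 \cA_j=\begin{pmatrix}-A_j&0\\T_j&Q_{j-1}\end{pmatrix}:C_j\lra C_{j+1},
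 \qquad C_j=H_j\oplus L_{j-1}.
\end{equation}
We call $\bT$ Fredholm, or exact, if $\fC_\bT$ is. There is a long exact sequence
\begin{equation}\label{eq:les}
 \ldots\lra\sH_{j-1}(\fQ)\lra\sH_j(\fC_\bT)\lra\sH_j(\fA)
 \xrightarrow{\;T_j\;}\sH_j(\fQ)\lra\ldots
\end{equation}
Homotopic morphisms have isomorphic cones. By the five lemma, composing $\bT$ on
either side with a homotopy equivalence does not change the cohomology of the cone.
Likewise, if $\ker\bT$ denotes the subcomplex of the spaces $\ker T_j$, then
\begin{equation}\label{eq:kernel}
 \sH_j(\fC_\bT)\cong\sH_j(\ker\bT)\qquad\text{provided all $T_j$ are surjective.}
\end{equation}

\begin{lemma}\label{lem:corner}
Let $\bT$ be Fredholm and write
$\cA_j^\dagger=\begin{pmatrix}-h_j&K_j\\ *&\eta_{j-1}\end{pmatrix}$. Then
 $$[A,h]_j=1-K_jT_j-R_j,\qquad \operatorname{rank}R_j\le\dim\sH_j(\fC_\bT).$$
If $\bT$ is exact, the $K_j$ form a morphism $\bK:\fQ\to\fA$ and
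$[Q,\eta]_j=1-T_jK_j$. Thus $\bT$ is a homotopy equivalence with homotopy inverse
$\bK$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:hodge} to $\fC_\bT$ and read off the upper left, upper right and
lower right entries.
\end{proof}

\section{Exact problems on manifolds with boundary}\label{sec:exact}

Throughout, $\Omega$ is a smooth, compact, connected Riemannian manifold of
dimension at least two with non-empty boundary, and $\pi:S^*\pO\to\pO$ is the
canonical projection. We denote by $t$ the normal coordinate in a collar and by
$\gamma_ku$ the boundary value of the $k$-th normal derivative of $u$.

\subsection{Boutet de Monvel's algebra and generalized inverses}\label{sec:calculus}

We use the classical calculus as presented in \cite{Grub} and \cite{ReSc}. Orders
are normalized as in \cite[Section 3.1]{SS}, so that the class $\sB^{0,0}$ of
block-matrices of order and type zero acts between spaces
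$L^2(\Omega,E)\oplus L^2(\pO,F)$. The interior principal symbol is denoted by
$\sigma_\psi$. The principal boundary symbol $\sigma_\partial$ acts between the
bundles $\pi^*\big((L^2(\R_+)\otimes E|_{\pO})\oplus F\big)$. We need the following
facts.
\begin{itemize}
 \item[(B1)] $\sB^{0,0}$ is closed under composition and adjoints. Both symbols
  respect these operations and vanish on compact operators. Taking the scalar
  product with a smooth section of
  $\pi^*\big((\mathscr{S}(\R_+)\otimes E|_{\pO})\oplus F\big)$ is the boundary
  symbol of an operator in $\sB^{0,0}$ with values in $L^2(\pO)$.
 \item[(B2)] If $\sigma_\psi(\cA)$ is invertible, $\sigma_\partial(\cA)$ is a
  norm-continuous family of Fredholm operators. If this family is invertible as
  well, $\cA$ is a Fredholm operator whose kernel consists of smooth sections.
 \item[(B3)] The endomorphisms in $\sB^{0,0}$ are closed under the holomorphic
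  functional calculus of bounded operators in $L^2$; see
  \cite[Corollary 4.11]{Schr} and \cite[Section 1.1]{MNS}.
 \item[(B4)] There are operators $\Lambda^m$, $m\in\Z$, of order $m$ and type $0$
  with $\Lambda^{-m}=(\Lambda^m)^{-1}$, which induce isomorphisms
  $H^s(\Omega,E)\to H^{s-m}(\Omega,E)$ for all $s$. Order reductions of any real
  order exist on $\pO$.
\end{itemize}

An \emph{interior space} is a space $H^p(\Omega,E)$ with an integer $p\ge0$. A
\emph{boundary space} is the range $H^p(\pO,F;P)$ in $H^p(\pO,F)$ of a classical
pseudodifferential projection $P$ of order zero. The range of $\sigma_\psi(P)$ is a
subbundle $F(P)$ of $\pi^*F$. We define scalar products by requiring the order
reductions onto $L^2$ to be unitary.

An operator between finite sums of such spaces is said to \emph{belong to $\sB$}
if the order reductions turn it into the restriction of an element of $\sB^{0,0}$.
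Equivalently, each entry from a space of index $p$ to one of index $q$ has order
$p-q$ and type at most $p$. Such an operator remains bounded when all indices are
raised by the same integer, and it preserves smoothness. Operators in $\sB$ between
boundary spaces are classical pseudodifferential operators. Since smooth sections
are dense, the range of a finite rank operator in $\sB$ consists of smooth
sections.

\begin{lemma}\label{lem:dagger}
\begin{itemize}
 \item[a)] If $\cA\in\sB$ has closed range, then $\cA^\dagger\in\sB$. In
  particular, the orthogonal projections onto its kernel and range belong to $\sB$.
 \item[b)] The boundary symbols of a Fredholm complex in $\sB$ form an exact
  family. The cohomology of the complex does not change if all Sobolev indices are
  raised by the same integer, or if one passes to smooth sections.
\end{itemize}
\end{lemma}
\begin{proof}
a) First let $\cA\in\sB^{0,0}$ act between full $L^2$-spaces. Since $0$ is not an
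accumulation point of the spectrum of $\cA^*\cA$, we have
$\cA^\dagger=f(\cA^*\cA)\cA^*$, where $f=0$ near $0$ and $f(\lambda)=1/\lambda$
near the rest of the spectrum. So (B3) applies. In particular, the projection $P$
defining a boundary space can be replaced by the orthogonal projection
$PP^\dagger$. The general case follows by extending $\cA$ by zero on the orthogonal
complement of its domain.

b) By a), all operators in \eqref{eq:hodge} belong to $\sB$. Hence these identities
hold for the boundary symbols, in the higher Sobolev spaces and on smooth sections.
The $\Pi_j$ have vanishing symbols and smooth range, and $A_j\Pi_j=0$,
$\Pi_{j+1}A_j=0$. Both claims follow.
\end{proof}

From now on all projections defining boundary spaces may be assumed orthogonal.
Note that a Fredholm complex in $\sB$ has, by \eqref{eq:hodge}, a parametrix in
$\sB$ which is again a complex. For Boutet de Monvel's algebra this answers a
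question left open in \cite[Section 6.2]{SS}.

\subsection{Exact boundary problems for complexes}\label{sec:main}

Consider a complex
\begin{equation}\label{eq:complex}
 \fA:\;0\lra H_0\xrightarrow{A_0}H_1\xrightarrow{A_1}\ldots
 \xrightarrow{A_n}H_{n+1}\lra0,\qquad H_j=H^{s_j}(\Omega,E_j).
\end{equation}
Here $A_j$ is the sum of a truncated pseudodifferential operator with the
transmission property and a singular Green operator. It has order $\mu_j$ and type
$d_j$, and $s_0=s$, $s_{j+1}=s_j-\mu_j$. The integer $s$ is assumed to be
\emph{admissible}, i.e., $s_j\ge0$ and $s_j\ge d_j$ for all $j$. Then $A_j\in\sB$.

The complex is \emph{$\sigma_\psi$-elliptic} if the $\sigma_\psi(A_j)$ form an
exact sequence over $S^*\Omega$. In this case each $\sigma_\psi(A_j)$ has constant
rank. We call $\fA$ \emph{non-degenerate} if these ranks are positive for
$j=0,\ldots,n$. The boundary symbols of a $\sigma_\psi$-elliptic complex form a
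family $\sigma_\partial(\fA)$ of Fredholm complexes, which has an index element in
$K(S^*\pO)$, cf.\ \cite{Sega}, \cite{SS}. The Atiyah-Bott obstruction is said to
vanish if
\begin{equation}\label{eq:AB}
 \ind_{S^*\pO}\sigma_\partial(\fA)\in\pi^*K(\pO).
\end{equation}

\begin{definition}
A \emph{boundary problem} for $\fA$ is a morphism $\bT:\fA\to\fQ$,
$$
\begin{CD}
0 @>>> H_0 @>A_0>> H_1 @>A_1>> \ldots @>A_n>> H_{n+1} @>>> 0\\
@. @VV{T_0}V @VV{T_1}V @. @VV{T_{n+1}}V\\
0 @>>> L_0 @>Q_0>> L_1 @>Q_1>> \ldots @>Q_n>> L_{n+1} @>>> 0
\end{CD}
$$
with boundary spaces $L_j=H^{s_j}(\pO,F_j;P_j)$ and $T_j,Q_j\in\sB$. It is
\emph{surjective} if all $T_j$ are surjective, and \emph{projection-free} if all
$P_j$ are the identity.
\end{definition}

Up to order reductions on $\pO$, this is the notion used in \cite{SS}. We can now
state our first main result.

\begin{theorem}\label{thm:main}
Let $\fA$ as in \eqref{eq:complex} be $\sigma_\psi$-elliptic.
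\begin{itemize}
 \item[a)] $\fA$ has a boundary problem $\bT$ which is exact and surjective. For
  any such problem $\ker\bT$ is exact, and there are a morphism $\bK:\fQ\to\fA$ and
  operators $h_j:H_{j+1}\to H_j$, all in $\sB$, with
  \begin{equation}\label{eq:split}
   T_jK_j=1,\qquad [A,h]_j=1-K_jT_j,\qquad T_jh_j=0.
  \end{equation}
 \item[b)] $\fA$ has an exact boundary problem with $P_j=1$ for $j\le n$. It has a
  projection-free exact boundary problem if, and only if, \eqref{eq:AB} holds.
 \item[c)] If $\fA$ is non-degenerate, the problems in {\rm b)} can be chosen
  surjective.
\end{itemize}
The same operators have these properties for every integer $s'\ge s$ in place of
$s$, and on smooth sections.
\end{theorem}

To see what this means, let $f\in H_{j+1}$ and $g\in L_j$ satisfy the necessary
conditions $A_{j+1}f=0$ and $T_{j+1}f=Q_jg$. By \eqref{eq:split}, $u=h_jf+K_jg$
solves
 $$A_ju=f,\qquad T_ju=g,$$
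and the solution is unique modulo $A_{j-1}(\ker T_{j-1})$. The version with
potential operators in place of trace operators is included, since the homotopy
inverse $\bK$ of an exact problem has an exact cone, too.

The proof occupies Sections \ref{sec:step1} to \ref{sec:step4}. By the definition
of $\sB$ we may assume in it that all orders, types and Sobolev indices are zero.

\subsubsection{Construction of an exact problem}\label{sec:step1}

\begin{lemma}\label{lem:positive}
Let $\cM\in\sB^{0,0}$ be a non-negative operator in
$L^2(\Omega,E)\oplus L^2(\pO,F)$ with invertible $\sigma_\psi(\cM)$. Then there is
an operator $\cT\in\sB^{0,0}$ with values in some $L^2(\pO,\C^N)$ such that
$\cM+\cT^*\cT$ is invertible.
\end{lemma}
\begin{proof}
At each point of $S^*\pO$ the operator $\sigma_\partial(\cM)$ is non-negative and
Fredholm. Since $\mathscr{S}(\R_+)$ is dense in $L^2(\R_+)$, finitely many of the
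functionals in (B1) form a symbol $\mathfrak t$ which is injective on its kernel.
Then $\sigma_\partial(\cM)+\mathfrak t^*\mathfrak t$ is invertible at this point,
hence near it. Adding components to $\mathfrak t$ preserves invertibility. By
compactness we obtain $\cT'$ such that both symbols of $\cM+\cT'^*\cT'$ are
invertible. By (B2), this operator is Fredholm and its kernel has a basis of smooth
sections $e_l$. Let $\cT$ consist of $\cT'$ and the additional component
$x\mapsto\sum_l(x,e_l)\phi_l$, with linearly independent
$\phi_l\in\sC^\infty(\pO)$. Then $\cM+\cT^*\cT$ is self-adjoint, Fredholm and
injective.
\end{proof}

\begin{proposition}\label{prop:exact}
Every $\sigma_\psi$-elliptic complex has an exact boundary problem with $P_j=1$
for $j\le n$.
\end{proposition}
\begin{proof}
We construct the operators \eqref{eq:cone} successively, starting from $L_{-1}=0$
and $\cA_{-1}=0$. Let $0\le i\le n+1$. Suppose that $L_j$ and $\cA_j$ have been
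defined for $j<i$, that $0\to C_0\to\ldots\to C_i$ is a complex which is exact in
the positions $j<i$, and that $\cA_{i-1}$ has closed range. By Lemma
\ref{lem:dagger}, the orthogonal projection $\Pi$ of $C_i$ onto
$(\im\cA_{i-1})^\perp$ belongs to $\sB$. Put
 $$A'=\begin{pmatrix}A_i&0\end{pmatrix}:C_i\lra H_{i+1},\qquad
   \cM=\cA_{i-1}\cA_{i-1}^*+A'^*A',$$
where $A_{n+1}=0$. The symbol
$\sigma_\psi(\cM)=\sigma_\psi(A_{i-1}A_{i-1}^*+A_i^*A_i)$ is invertible. Choose
$\cT$ as in Lemma \ref{lem:positive}, let $L_i$ be its target space, and define
 $$\begin{pmatrix}T_i&Q_{i-1}\end{pmatrix}:=\cT\Pi.$$
Then $\cA_i\cA_{i-1}=0$, because $A'\cA_{i-1}=0$ and $\Pi\cA_{i-1}=0$. If
$x=\Pi x$, then $\cA_{i-1}^*x=0$, and therefore
 $$\|\cA_ix\|^2=\|A'x\|^2+\|\cT x\|^2=\big((\cM+\cT^*\cT)x,x\big)\ge c\|x\|^2$$
with some $c>0$. Hence $\ker\cA_i=\im\cA_{i-1}$ and $\cA_i$ has closed range. This
completes the inductive step.

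The last operator $\cA_{n+1}$ maps into $C_{n+2}=L_{n+1}$. Its range is a boundary
space, with projection $P_{n+1}=\cA_{n+1}\cA_{n+1}^\dagger$. Replacing $L_{n+1}$ by
this range makes the cone exact in the last position as well.
\end{proof}

\subsubsection{Removing the projections}\label{sec:step2}

For a complex $\fQ$ in $\sB$ consisting of boundary spaces put
$\chi(\fQ)=\sum_j(-1)^j[F_j(P_j)]\in K(S^*\pO)$. For every Fredholm boundary
problem,
\begin{equation}\label{eq:euler}
 \chi(\fQ)=\ind_{S^*\pO}\sigma_\partial(\fA).
\end{equation}
Indeed, $\sigma_\partial(\fC_\bT)$ is exact by Lemma \ref{lem:dagger}, so its index
element is zero. The cones of $\tau\bT$, $0\le\tau\le1$, deform it through Fredholm
families to one with index element $\ind_{S^*\pO}\sigma_\partial(\fA)-\chi(\fQ)$.
In particular, \eqref{eq:AB} is necessary for the existence of a projection-free
Fredholm problem, as is known from \cite{SS}.

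\begin{lemma}\label{lem:stable}
Let $L_j=0$ for $j\notin[p,q]$. Then $\fQ$ is homotopy equivalent in $\sB$ to a
complex of boundary spaces which vanish outside $[p,q]$ and satisfy $P_j=1$ for
$j<q$. If $p<q$ and $\chi(\fQ)\in\pi^*K(\pO)$, one can also achieve $P_q=1$.
\end{lemma}
\begin{proof}
Adding a complex $L\xrightarrow{1}L$ in two adjacent positions changes neither the
homotopy type nor $\chi(\fQ)$. For $j=p,\ldots,q-1$ in turn, do this in the
positions $j$, $j+1$ with $L=\ker P_j$, where $P_j$ is the current projection. As
$\im P_j\oplus\ker P_j\cong L^2(\pO,F_j)$, the first claim follows.

Under the additional hypotheses we then have $[F_q(P_q)]\in\pi^*K(\pO)$. So
$F_q(P_q)\oplus\pi^*F'\cong\pi^*F''$ for suitable bundles $F'$, $F''$ over $\pO$.
Let
 $$U:L_q\oplus L^2(\pO,F')\lra L^2(\pO,F'')$$
be a pseudodifferential operator with this isomorphism as principal symbol. The
inverse symbol yields a parametrix, so $U$ is Fredholm. On a closed manifold of
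positive dimension there are elliptic operators of order zero with any prescribed
index, since the Bott element in a chart has index one \cite{AS}. Taking the direct
sum with such an operator, and enlarging $F'$ and $F''$ accordingly, we achieve
$\ind U=0$. Both $\ker U$ and $(\im U)^\perp$ consist of smooth sections by Lemma
\ref{lem:dagger}. After adding a finite rank smoothing operator, $U$ is therefore
bijective, and $U^{-1}\in\sB$. Now add the identity of $L^2(\pO,F')$ in the
positions $q-1$, $q$ and apply $U$ in position $q$.
\end{proof}

\subsubsection{Surjective trace operators}\label{sec:step3}

\begin{lemma}\label{lem:theta}
Let $\fA$ be $\sigma_\psi$-elliptic and $\sigma_\psi(A_j)\neq0$. For every boundary
space $L$ there is a trace operator $\Theta:H_{j+1}\to L$ in $\sB$ such that
$\Theta A_j$ is surjective.
\end{lemma}
\begin{proof}
Let $a$ be the value of $\sigma_\psi(A_j)$ at the inner conormal. Its range is a
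bundle $W$ of positive rank over $\pO$. Every bundle $F$ over $\pO$ is a quotient
of a direct sum $W^m$, because $\mathrm{Hom}(W,F)$ is generated by finitely many
sections. So we may assume $L=L^2(\pO,W^m)$.

Choose orthonormal $\phi_1,\ldots,\phi_m\in\sC^\infty_0(\R_+)$. For $\rho>0$ define
an isometry from $W^m$ to $L^2(\R_+)\otimes E_{j+1}|_{\pO}$ by
 $$\kappa_\rho(w_1,\ldots,w_m)=e^{i\rho t}\sum_l\phi_l(t)w_l.$$
The symbol $\sigma_\partial(A_j^*)$ is the sum of a truncated Fourier multiplier
and a norm-continuous family of compact operators. As the normal covariable tends
to $+\infty$, the multiplier tends to $a^*$ uniformly on $S^*\pO$. Moreover,
$e^{i\rho t}\phi_l\to0$ weakly. Thus
 $$\sigma_\partial(A_j^*)\kappa_\rho-a^*\kappa_\rho\lra0\qquad(\rho\to\infty)$$
uniformly on $S^*\pO$. Since $a^*$ is injective on $W$, the map
$\sigma_\partial(A_j^*)\kappa_\rho$ is injective for large $\rho$. Let $\Theta_0$
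have the boundary symbol $\kappa_\rho^*$. Then $\Theta_0A_jA_j^*\Theta_0^*$ is
elliptic on $\pO$. Hence $\Theta_0A_j$ has closed range, whose orthogonal
complement $Z$ is a finite-dimensional space of smooth sections.

The projection $\Pi=1-(\Theta_0A_j)^\dagger\Theta_0A_j$ onto $\ker\Theta_0A_j$ has
interior symbol $1$. So $\sigma_\psi(A_j\Pi)\ne0$, and $A_j(\ker\Theta_0A_j)$ is
infinite-dimensional. Choose $\Theta_1:H_{j+1}\to Z$ with smooth kernel which maps
this space onto $Z$, and put $\Theta=\Theta_0+\Theta_1$. The range of $\Theta A_j$
contains $Z$, and modulo $Z$ it is all of $L$.
\end{proof}

\begin{proposition}\label{prop:surjective}
Let $\fA$ be $\sigma_\psi$-elliptic and non-degenerate, and let $q\le n+1$. Let
$\bT:\fA\to\fQ$ be a boundary problem with $L_j=0$ for $j>q$ which maps
$\sH_q(\fA)$ onto $\sH_q(\fQ)$. Then $\bT$ is homotopic to a surjective boundary
problem $\fA\to\fQ$.
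\end{proposition}
\begin{proof}
For $j=0,\ldots,q-1$ in turn, take $\Theta:H_{j+1}\to L_j$ from Lemma
\ref{lem:theta} and make the replacement
\begin{equation}\label{eq:modify}
 T_j\rightsquigarrow T_j+c\,\Theta A_j,\qquad
 T_{j+1}\rightsquigarrow T_{j+1}+c\,Q_j\Theta.
\end{equation}
This gives a homotopic morphism and does not affect $T_0,\ldots,T_{j-1}$.
Surjectivity is an open condition, so $c^{-1}T_j+\Theta A_j$ is surjective for
large $c$. In this way $T_0,\ldots,T_{q-1}$ become surjective.

The map induced in cohomology is unchanged, hence
$L_q=T_q(\ker A_q)+\im Q_{q-1}$. Since
$\im Q_{q-1}=\im Q_{q-1}T_{q-1}\subseteq\im T_q$, also $T_q$ is surjective.
\end{proof}

\subsubsection{The proof of Theorem \ref{thm:main}}\label{sec:step4}

Part b) follows from Proposition \ref{prop:exact}, formula \eqref{eq:euler} and
Lemma \ref{lem:stable} with $[p,q]=[0,n+1]$. Part c) follows from Proposition
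\ref{prop:surjective}.

We prove the existence statement in a) by induction on the number of spaces. A
$\sigma_\psi$-elliptic complex with only one space is zero, and non-degenerate
complexes are covered by c). So let $\sigma_\psi(A_k)=0$ for some $0\le k\le n$.
The two complexes $H_0\to\ldots\to H_k$ and $H_{k+1}\to\ldots\to H_{n+1}$ are then
$\sigma_\psi$-elliptic. Choose exact surjective problems for both. By
\eqref{eq:kernel} their kernel complexes are exact. In particular,
 $$\ker T_k=A_{k-1}(\ker T_{k-1})\subseteq\ker A_k.$$
Hence $Q_k:=T_{k+1}A_kT_k^\dagger\in\sB$ satisfies $Q_kT_k=T_{k+1}A_k$. As all
$T_j$ are surjective, the $Q_j$ form a complex. The kernel complex of the resulting
problem is the direct sum of the two exact kernel complexes. So the problem is
exact by \eqref{eq:kernel}.

Now let $\bT$ be any exact surjective problem. Take $\bK$, $h$, $\eta$ from Lemma
\ref{lem:corner}; they belong to $\sB$ by Lemma \ref{lem:dagger}. Replace $K_j$ and
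$h_j$ by
 $$K_j+A_{j-1}T_{j-1}^\dagger\eta_{j-1}+T_j^\dagger\eta_jQ_j
   \qquad\text{and}\qquad h_j-T_j^\dagger\eta_jT_{j+1}.$$
Then the first two identities in \eqref{eq:split} hold. Replacing $h_j$ once more,
by $(1-K_jT_j)h_j$, gives the third. Finally, exactness and surjectivity are
expressed by identities between operators in $\sB$, namely \eqref{eq:hodge} for the
cone and $T_jK_j=1$. They persist for $s'\ge s$ and on smooth sections. \qed

\subsection{The shape of the boundary complex}\label{sec:shape}

An exact problem $\bT$ is universal. If $\bT':\fA\to\fQ'$ is any boundary problem,
then $\bT'\bK:\fQ\to\fQ'$ is pseudodifferential and $\bT'$ is homotopic to
$(\bT'\bK)\bT$. The cones of $\bT'$ and $\bT'\bK$ have the same cohomology. In
particular, the complex $\fQ$ of an exact problem is unique up to
pseudodifferential homotopy equivalence. The next theorem says how far it can be
simplified.

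\begin{theorem}\label{thm:shape}
Let $\fA$ be $\sigma_\psi$-elliptic and $0\le p\le q\le n+1$.
\begin{itemize}
 \item[a)] There is a Fredholm boundary problem with $L_j=0$ for $j\notin[p,q]$ if,
  and only if, $\sigma_\partial(\fA)$ is exact in all positions $j\notin[p,q]$. It
  can be chosen exact if, and only if, in addition $\sH_j(\fA)=0$ for these $j$. In
  either case it can be chosen projection-free if $p<q$ and \eqref{eq:AB} holds,
  and also surjective if $\fA$ is non-degenerate.
 \item[b)] There is a Fredholm boundary problem with all $Q_j=0$ if, and only if,
  all $A_j$ have closed range. It can then be chosen exact.
\end{itemize}
\end{theorem}
\begin{proof}
a) The conditions are necessary by Lemma \ref{lem:dagger}.b) and \eqref{eq:les},
applied to the boundary symbols and to the operators, respectively.

Conversely, start with an exact problem. It is a homotopy equivalence in $\sB$, so
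the symbol complex of $\fQ$ is exact in the positions $j\notin[p,q]$. For these $j$
the operator $Q_{j-1}Q_{j-1}^*+Q_j^*Q_j+1-P_j$ is elliptic. Hence $Q_{j-1}$ and
$Q_j$ have closed range and $\sH_j(\fQ)$ is finite-dimensional. Let $\fQ''$ be the
subcomplex formed by the $L_j$ with $j\notin[p,q]$, by $\im Q_{p-1}\subseteq L_p$
and by $\im Q_q^*\subseteq L_q$. Its orthogonal complement $\fQ'$ is a subcomplex,
and it consists of boundary spaces by Lemma \ref{lem:dagger}. Compose $\bT$ with
the projection onto $\fQ'$. By \eqref{eq:kernel}, the new cone has the cohomology
of $\fQ''$. This is $\sH_j(\fQ)\cong\sH_j(\fA)$ for $j\notin[p,q]$, and zero
otherwise. The last statement follows from Lemma \ref{lem:stable} and Proposition
\ref{prop:surjective}.

b) If all $Q_j$ vanish, both $A_j$ and $T_j$ vanish on the closure of
$\im A_{j-1}$. By Lemma \ref{lem:corner}, $A_{j-1}h_{j-1}=1-R_j$ on this closure.
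So $\im A_{j-1}$ has finite codimension in its closure and is therefore closed.

Conversely, closedness of all ranges means that the cohomology is Hausdorff, and
this is invariant under homotopy equivalence. So the $Q_j$ of an exact problem have
closed range. By \eqref{eq:hodge} and Lemma \ref{lem:dagger}, the projections
$\Pi_j$ of $\fQ$ define a homotopy equivalence in $\sB$ onto a complex with
vanishing differentials.
\end{proof}

\subsection{Examples: Degenerate complexes and the type of the trace operators}

\begin{example}
Non-degeneracy cannot be omitted in Theorem \ref{thm:main}.c). On the unit disc
take $A_0=\partial/\partial\bar z$, $A_1=0$ and $A_2=\partial/\partial z$. The
index element of $A_0$ is a trivial line bundle on one component of $S^*\pO$ and
zero on the other, and for $A_2$ the components are interchanged. So \eqref{eq:AB}
holds. In a surjective problem, however, $Q_1=0$. If such a problem is Fredholm,
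then $T_0$, $T_1$, $Q_0$ form a Fredholm problem for $A_0$ alone, which is not
projection-free by \eqref{eq:euler}.
\end{example}

\begin{example}\label{ex:type}
Our trace operators $T_j$ have type at most $s_j$. In particular, they have type
$0$ for complexes of order and type $0$ in $L^2$. In the arXiv version of
\cite{SS}, type $0$ is asserted for all complexes, but this cannot be achieved in
general. Let $n=0$, $s=1$ and $A_0=1-K\gamma_0$, with a potential operator $K$
satisfying $\gamma_0K=1$. Then $\sH_1(\fA)=H^1(\Omega)/H^1_0(\Omega)$ is
infinite-dimensional. If $T_0$ and $T_1$ have type $0$, they are continuous on
$L^2(\Omega)$. Since $A_0=1$ on test functions, $T_1A_0=Q_0T_0$ implies
$T_1=Q_0T_0$. So $T_1$ induces the zero map in cohomology, and $\bT$ is not
Fredholm by \eqref{eq:les}. For differential complexes see Remark \ref{rem:type}.
\end{example}

\section{Complexes of differential operators}\label{sec:differential}

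In this section $\fA$ is a $\sigma_\psi$-elliptic complex of differential operators
$A_j$ of order $\mu_j\ge0$, with coefficients smooth up to the boundary. We put
$\mu_{n+1}=0$. A \emph{test section} on $\Omega$ is a smooth section with compact
support in $\Int\Omega$.

\subsection{Conditions on the Cauchy data}\label{sec:cauchy}

A trace operator is called \emph{pure} if it is a finite sum $\sum_kB_k\gamma_k$
with classical pseudodifferential operators $B_k$ on $\pO$. A boundary problem is
pure if all $T_j$ are. We say that it \emph{acts on the Cauchy data} if, moreover,
only $k<\mu_j$ occurs in $T_j$.

\begin{theorem}\label{thm:cauchy}
The exact problems in Theorem \ref{thm:main}.{\rm b)} can be chosen with
 $$T_j=\sum_{k<\mu_j}B_{jk}\gamma_k+S_j,$$
where $S_j$ has a smooth kernel on $\pO\times\Omega$. For large $s$, the surjective
problems in Theorem \ref{thm:main}.{\rm c)} can be chosen pure up to such terms
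$S_j$.
\end{theorem}

Whether the $S_j$ can be dropped depends on the following notion.

\begin{definition}
A \emph{fundamental solution} of a complex of differential operators on a manifold
$X$ without boundary is a sequence of continuous linear maps
$h_j:\sC^\infty_0(X,E_{j+1})\to\mathscr{D}'(X,E_j)$ such that the operators
 $$R_j=1-[A,h]_j:\sC_0^\infty(X,E_j)\lra\mathscr{D}'(X,E_j)$$
have finite rank. The rank of $R_j$ is the $j$-th \emph{defect}. A fundamental
solution on $X=\Int\Omega$ is \emph{regular} if each $h_j$ belongs to Boutet de
Monvel's algebra on $\Omega$ and has order $-\mu_j$ and type $0$.
\end{definition}

\begin{theorem}\label{thm:pure}
For integers $r_0,\ldots,r_{n+1}\ge0$ the following are equivalent:
\begin{itemize}
 \item[a)] For some admissible $s$ there is a pure Fredholm problem with
  $\dim\sH_j(\fC_\bT)\le r_j$ for $j=0,\ldots,n+1$.
 \item[b)] For every admissible $s$ there is such a problem which acts on the
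  Cauchy data and satisfies $\sH_{n+2}(\fC_\bT)=0$ and $P_j=1$ for $j\le n$.
 \item[c)] $\fA$ has a regular fundamental solution with defects at most $r_j$.
\end{itemize}
In this case the problem in {\rm b)} can be chosen projection-free if, and only if,
\eqref{eq:AB} holds. If $\fA$ is non-degenerate, each problem as in {\rm b)} is,
after raising $s$, homotopic to a pure surjective one.
\end{theorem}

In particular, a pure exact problem exists if, and only if, there is a regular
fundamental solution with vanishing defects.

\subsubsection{A parametrix}\label{sec:parametrix}

The complex need not extend beyond $\pO$ as a complex. The classical construction
of a parametrix, cf.\ \cite{Tark}, works nevertheless. Extend the bundles and the
operators $A_j$ arbitrarily to an open manifold $X\supset\Omega$. Let
$\mu=\max_j\mu_j$, let $D_j$ be an operator of Laplace type on $E_j$, and let
$A_j^\star$ be the formal adjoint of $A_j$. Put
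\begin{equation}\label{eq:box}
 M_j=D_j^{\mu-\mu_j}A_j^\star,\qquad \Box_j=A_{j-1}M_{j-1}+M_jA_j.
\end{equation}
The $\Box_j$ are differential operators of order $2\mu$. They are elliptic on
$\Omega$, hence on $X$ after shrinking $X$. Let $N_j$ be a properly supported
parametrix of $\Box_j$ and put $p_j=M_jN_{j+1}$. This is a classical operator of
order $-\mu_j$ with the transmission property. Its truncation $p_{j,+}$ to $\Omega$
has type $0$.

\begin{lemma}\label{lem:parametrix}
On test sections, $1-[A,p_+]_j$ coincides with an operator whose kernel is smooth
on $\Omega\times\Omega$. If the $A_j$ form an elliptic complex on $X$, then
$1-[A,p]_j$ is a properly supported smoothing operator on $X$.
\end{lemma}
\begin{proof}
The coefficients of the differential operator
 $$\Gamma_j=\Box_{j+1}A_j-A_j\Box_j=M_{j+1}A_{j+1}A_j-A_jA_{j-1}M_{j-1}$$
vanish on $\Omega$, and in the second case on all of $X$. Modulo smoothing
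operators on $X$,
 $$1-[A,p]_j\equiv M_j(A_jN_j-N_{j+1}A_j)\equiv M_jN_{j+1}\Gamma_jN_j.$$
This proves the second claim. All homogeneous components of the complete symbol of
the last operator vanish over $\Int\Omega$, hence with all derivatives over
$\Omega$. So its kernel is smooth on $\Omega\times X$. As the $A_j$ are local,
$[A,p_+]_ju$ is the restriction of $[A,p]_ju$ for every test section $u$.
\end{proof}

\subsubsection{The proof of Theorems \ref{thm:cauchy} and \ref{thm:pure}}

By the definition of the type, an operator $G$ of type $d$ between sections over
$\Omega$ can be written as
\begin{equation}\label{eq:type}
 G=G^0+\sum_{k<d}K^{(k)}\gamma_k,
\end{equation}
where the $K^{(k)}$ are potential operators and $G^0$ has type $0$ and the same
order as $G$. On test sections $G=G^0$. If the order is zero, $G^0$ is bounded in
$L^2$ and is thus determined by its values on test sections.

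Let $h_j$ be any operators of order $-\mu_j$ and type $0$. The operators
$G_j=1-[A,h]_j$ have order $0$ and type $\mu_j\le s_j$. They form a morphism
$\bG:\fA\to\fA$ in $\sB$ which is homotopic to the identity. If $\bT$ is an exact
problem, then so is $\bT\bG$, with the same complex $\fQ$. By \eqref{eq:type},
\begin{equation}\label{eq:TG}
 T_jG_j=T_jG_j^0+\sum_{k<\mu_j}B_{jk}\gamma_k,\qquad B_{jk}=T_jK_j^{(k)},
\end{equation}
and the $B_{jk}$ are classical pseudodifferential operators on $\pO$.

We also need a variant of Lemma \ref{lem:theta}.

\begin{lemma}\label{lem:theta-pure}
Let $\sigma_\psi(A_j)\ne0$ and $L=H^{s_j}(\pO,F;P)$. If $s$ is large enough,
depending on $F$, there is a pure $\Theta:H_{j+1}\to L$ in $\sB$ such that
$\Theta A_j$ is surjective.
\end{lemma}
\begin{proof}
With $a$, $W$ and $m$ as in the proof of Lemma \ref{lem:theta}, we may assume
$L=H^{s_j}(\pO,W^m)$. Let $\pi_W$ be the orthogonal bundle projection onto $W$. Up
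to a non-zero constant factor, $\gamma_kA_j$ equals $a\gamma_{k+\mu_j}$ plus
tangential differential operators applied to the $\gamma_l$ with $l<k+\mu_j$. Let
$s_{j+1}\ge m$. By the trace theorem the data
$\gamma_lu\in H^{s_j-l-1/2}$, $l<m+\mu_j$, of $u\in H_j$ can be prescribed freely.
Solving a triangular system we see that
 $$u\mapsto(\pi_W\gamma_kA_ju)_{k<m}:\;
   H_j\lra\bigoplus_{k<m}H^{s_{j+1}-k-1/2}(\pO,W)$$
is surjective. It remains to compose with order reductions on $\pO$.
\end{proof}

With this choice of $\Theta$, the replacement \eqref{eq:modify} changes the trace
operators only by pure terms.

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Take $\bT$ from Theorem \ref{thm:main}.b) and $h=p_+$. By Lemma
\ref{lem:parametrix}, $G_j^0$ has a smooth kernel on $\Omega\times\Omega$. So
$S_j=T_jG_j^0$ has a smooth kernel, and \eqref{eq:TG} gives the first claim. For
the second, raise $s$ and apply Proposition \ref{prop:surjective} with the
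operators $\Theta$ of Lemma \ref{lem:theta-pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Clearly b) implies a). Assume a). The operators $h_j$ of Lemma \ref{lem:corner}
belong to $\sB$, so they have order $-\mu_j$. Since $T_j$ vanishes on test
sections, $[A,h]_j=1-R_j$ holds on them, and $R_j$ has rank at most $r_j$. The
$A_j$ preserve test sections, so this identity remains true if $h_j$ is replaced by
its part $h_j^0$ of type $0$. This proves c).

Assume c), and let $h$ be the fundamental solution. Form $\bG$ as above and let
$\bT:\fA\to\fQ$ be an exact problem. The image $Y_j$ of the test sections under
$G_j$ consists of sections that are smooth on $\Omega$, and $\dim Y_j\le r_j$.
By continuity in $L^2$ we have $\im G_j^0=Y_j$. Moreover, $A_jY_j\subseteq Y_{j+1}$.
Hence the spaces $V_j=T_jY_j$ form a finite-dimensional subcomplex $\fV$ of $\fQ$,
consisting of smooth sections.

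The orthogonal projection $P_j'$ onto $L_j\ominus V_j$ is pseudodifferential. We
identify $\fQ/\fV$ with the complex of the boundary spaces $L_j\ominus V_j$ and the
operators $P'_{j+1}Q_j$. The operators $T_j'=P_j'T_jG_j$ then form a boundary
problem $\bT':\fA\to\fQ/\fV$. Since $P_j'T_jG_j^0=0$, it acts on the Cauchy data by
\eqref{eq:TG}. Since $\bT\bG$ is a homotopy equivalence, \eqref{eq:kernel} applied
to $\fQ\to\fQ/\fV$ gives
 $$\sH_j(\fC_{\bT'})\cong\sH_j(\fV).$$
These spaces have dimension at most $r_j$ for $j\le n+1$ and vanish for $j=n+2$.

Composing $\bT'$ with the equivalences of Lemma \ref{lem:stable} preserves the form
of the trace operators. In view of \eqref{eq:euler}, this gives b) and the
statement on projection-free problems. Finally, $\sH_{n+2}(\fC_\bT)=0$ means that
$\sH_{n+1}(\fA)\to\sH_{n+1}(\fQ)$ is onto. By Lemma \ref{lem:dagger}.b) this
persists when $s$ is raised. The last statement therefore follows from Proposition
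\ref{prop:surjective} and Lemma \ref{lem:theta-pure}.
\end{proof}

\begin{remark}\label{rem:type}
For differential complexes, the exact problems in Theorem \ref{thm:main}.b) can
alternatively be chosen of type $0$. Take
$h_j=(p_{j,+}\Lambda^{\mu_j})^0\Lambda^{-\mu_j}$, which differs from $p_{j,+}$ by a
singular Green operator. Since $\Lambda^{-\mu_j}A_j$ is bounded in $L^2$, $G_j$ is
an $L^2$-bounded singular Green operator. It thus has type $0$, and so has
$T_jG_j$.
\end{remark}

\subsection{Existence of fundamental solutions}\label{sec:existence}

Regularity of a fundamental solution can always be achieved on a smaller domain.

\begin{proposition}\label{prop:interior}
\begin{itemize}
 \item[a)] Let $\fA$ be the restriction of an elliptic complex of differential
  operators on a manifold $X\supset\Omega$ without boundary. If this complex has a
  fundamental solution on $X$, then $\fA$ has a regular fundamental solution whose
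  defects are not larger.
 \item[b)] $\fA$ has a fundamental solution on $\Int\Omega$ if there is a Fredholm
  morphism from $\fA$ to an arbitrary Hilbert space complex which vanishes on test
  sections. The same is true if $\fA$ has a Fredholm ideal boundary condition in
  the sense of \cite{BrLe}, i.e., closed realizations of the $A_j$ in $L^2$ which
  lie between the minimal and the maximal ones and form a complex with
  finite-dimensional cohomology.
\end{itemize}
\end{proposition}
\begin{proof}
a) Let $[A,h]=1-R$. By Lemma \ref{lem:parametrix}, $S=1-[A,p]$ is properly
supported and smoothing, and it commutes with $A$. The operator $ShS$ maps
$\mathscr{E}'$ continuously to $\sC^\infty$, so it has a smooth kernel. Hence
$h'=p+Sp+ShS$ differs from $p$ by a smoothing operator, and
 $$[A,h']=(1-S)+S(1-S)+S(1-R)S=1-SRS.$$
The truncation $h'_+$ is the desired regular fundamental solution.

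b) In the first case use Lemma \ref{lem:corner}. In the second, apply
\eqref{eq:hodge} to the domains equipped with the graph norms.
\end{proof}

Thus, if $\Omega$ carries a Fredholm boundary condition of one of the general kinds
in b), then every smooth compact subdomain of $\Int\Omega$ carries a
pseudodifferential one acting on the Cauchy data.

\begin{corollary}\label{cor:constant}
\begin{itemize}
 \item[a)] If $\fA$ extends to an elliptic complex $\fA_X$ of differential
  operators on a closed manifold $X$, the statements of Theorem \ref{thm:pure} hold
  with $r_j=\dim\sH_j(\fA_X)$.
 \item[b)] If $\Omega\subset\R^d$ and the $A_j$ have constant coefficients, they
  hold with all $r_j=0$.
\end{itemize}
\end{corollary}
\begin{proof}
We apply Proposition \ref{prop:interior}.a). In case a), $\fA_X$ is Fredholm in the
Sobolev spaces on $X$, and \eqref{eq:hodge} provides a fundamental solution. In
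case b), use the Euclidean Laplacian in \eqref{eq:box} and put
$\delta=\prod_j\det\Box_j$. The matrices $\widetilde\Box_j=\delta\,\Box_j^{-1}$ are
differential operators with $\widetilde\Box_{j+1}A_j=A_j\widetilde\Box_j$. Let $e$
be a fundamental solution, in the usual sense, of the scalar operator $\delta$.
Then $h_ju=M_j\widetilde\Box_{j+1}(e*u)$ satisfies $[A,h]=1$ on test sections.
\end{proof}

\subsection{Example: A Koszul complex on the unit disc}\label{sec:disc}

By \cite{Seel}, a single elliptic differential operator always has a pure Fredholm
problem. We show that this fails for two operators, already in dimension two. Let
$\Omega\subset\C$ be the closed unit disc, $\dbar=\partial/\partial\bar z$, and let
$m\in\sC^\infty(\Omega)$ be holomorphic in the interior. The first order operators
\begin{equation}\label{eq:koszul}
 A_0u=(\dbar u,mu),\qquad A_1(f,g)=mf-\dbar g
\end{equation}
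form a complex. Its principal symbols are those of the direct sum of $\dbar$ in the
positions $0,1$ and $-\dbar$ in the positions $1,2$. So it is
$\sigma_\psi$-elliptic and non-degenerate, and its index element is zero. By
Theorem \ref{thm:main} it has a projection-free, exact and surjective problem.

Put $w=(1-z)^{-1/2}$. On the disc $|\arg w|\le\pi/4$, so that
$|e^{-w}|\le e^{-|w|/\sqrt2}$ and $|\sin w|\le|e^{w}|$. The two functions $m$ below
are therefore smooth on $\Omega$ and vanish to infinite order at $z=1$.

\begin{proposition}
For $m=e^{-2w}\sin w$ and for $m=e^{-w-w^2}$ the complex \eqref{eq:koszul} has no
pure Fredholm problem. In the first case it has no fundamental solution on
$\Int\Omega$. In the second case it has one, but no regular one.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:pure} it suffices to prove the last two statements.

The first function has the zeros $z_k=1-(k\pi)^{-2}$, $k\ge1$. Choose test
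functions $\chi_k$ with disjoint supports and $\chi_k=1$ near $z_k$. The pairs
$v_k=(m^{-1}\dbar\chi_k,\chi_k)$ are test sections in $\ker A_1$. If $h$ were a
fundamental solution, some non-trivial finite sum $v=\sum c_kv_k$ would lie in
$\ker R_1$. Then $v=A_0u$ with $u=h_0v$, and $u$ is smooth in the interior because
$\dbar u$ is. Now $\sum c_k\chi_k=mu$ vanishes at every $z_k$, a contradiction.

The second function has no interior zeros, so $h_0(f,g)=g/m$ and $h_1v=(v/m,0)$
define a fundamental solution. For $\varphi\in\sC_0^\infty((0,1))$ let
 $$\Phi(z)=\int_0^1\varphi(t)\,e^{t/(1-z)}\,dt,\qquad z\ne1.$$
For $|z|\ge1$ we have $\operatorname{Re}\frac1{1-z}\le\frac12$. Integration by
parts shows that $\Phi$ is smooth on $\{|z|\ge1\}$ and vanishes there to infinite
order at $z=1$. Let $\widetilde\Phi\in\sC^\infty(\C)$ be an extension of this
restriction, chosen linearly in $\varphi$. On the disc, the derivatives of
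$e^{-w^2}\Phi$ grow at most like powers of $|w|$. Hence
$m\Phi\in\sC^\infty(\Omega)$. The pair
 $$v_\varphi=\big(-\dbar\widetilde\Phi,\;m(\Phi-\widetilde\Phi)\big)$$
is thus smooth on $\Omega$, lies in $\ker A_1$, and vanishes to infinite order on
$\pO$. So it is a limit of test sections in $\sC^\infty(\Omega,\C^2)$.

Suppose that $h$ is a regular fundamental solution. By continuity, all
$v_\varphi-A_0h_0v_\varphi$ lie in the finite-dimensional range of $R_1$. So
$v_\varphi=A_0u$ for some $\varphi\ne0$ and $u\in\sC^\infty(\Omega)$. The second
component gives $u=\Phi-\widetilde\Phi$. Hence $\Phi$ is bounded on
$\C\setminus\{1\}$, thus constant, thus zero. This contradicts $\varphi\neq0$.
\end{proof}

The same cocycles can be used for the Koszul complex of
$\dbar,m,\partial_{\theta_1},\ldots,\partial_{\theta_k}$ on the product of the disc
with a $k$-dimensional torus. So there are such counterexamples in every dimension.

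\subsection{Example: Dolbeault complexes in $\C^2$}\label{sec:dolbeault}

By Corollary \ref{cor:constant}, the Dolbeault complex on a smooth bounded domain
has an exact problem acting on the Cauchy data. It also has a pure one that is
exact and surjective. For the latter, normal derivatives cannot be avoided.

\begin{proposition}
The Dolbeault complex on the unit ball in $\C^2$ has no surjective Fredholm problem
acting on the Cauchy data.
\end{proposition}
\begin{proof}
As in \cite[Section 3.5]{SS}, identify the connected manifold $S^*\pO$ with the set
of pairs $(z,\xi)$ of unit vectors in $\C^2$ that are orthogonal over $\R$. The
boundary symbol of $A_0$ is then $d_0u=\xi u-izu'$. Suppose there were such a
problem. The boundary symbols $t_j=b_j\gamma_0$ of the $T_j$ are surjective, since
$T_jT_j^\dagger=1$. Their kernels form an exact complex by Lemma
\ref{lem:dagger}.b) and \eqref{eq:kernel}.

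The rank of $t_0$ is constant and at most one. It is not zero, because
$d_0e^{-t}=0$ for $z=i\xi$. So $\ker t_0=\{u\mid u(0)=0\}$ everywhere. For
$z=-i\xi$ the operator $d_0u=\xi(u-u')$ is injective. Since $t_1d_0$ vanishes on
$\ker t_0$, we get $b_1\xi=0$. Thus $d_0e^{-t}$ is a cocycle in $\ker t_1$ which
does not belong to $d_0(\ker t_0)$, a contradiction.
\end{proof}

Now let $\Omega=\{z\in\C^2\mid\rho_0\le|z|\le\rho_1\}$ with $0<\rho_0<\rho_1$. The
form
 $$\alpha=\frac{\bar z_1\,d\bar z_2-\bar z_2\,d\bar z_1}{|z|^4}$$
is $\dbar$-closed. For $\lambda\in\C$ the operator $A=\dbar+\lambda\alpha\wedge$ on
$(0,j)$-forms therefore defines an elliptic complex $\fA_\lambda$, which is locally
isomorphic to $\fA_0$. It is the Dolbeault complex of a holomorphic line bundle on
$\C^2\setminus\{0\}$. For $\lambda\neq0$ these are the classical line bundles that
do not extend across the origin, cf.\ Serre \cite{Serr}.

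\begin{theorem}\label{thm:shell}
For $\lambda\ne0$ the complex $\fA_\lambda$ has no fundamental solution on
$\Int\Omega$. Hence it has no pure Fredholm problem, no Fredholm morphism vanishing
on test forms, and no Fredholm ideal boundary condition.
\end{theorem}
\begin{proof}
The second statement follows from the first by Proposition \ref{prop:interior}.b).
Put $A'=\dbar-\lambda\alpha\wedge$ and, for $(0,1)$-forms,
 $$\langle u,v\rangle=\int u\wedge v\wedge dz_1\wedge dz_2.$$
Suppose that $h$ is a fundamental solution, and fix a compact subset of
$\Int\Omega$. For forms $u$, $v$ supported in it with $R_1u=0$, pair the identity
$u=Ah_0u+h_1Au$ with $v$ and integrate by parts. By continuity of the $h_j$ there
are $C$ and $N$ such that
\begin{equation}\label{eq:continuity}
 |\langle u,v\rangle|\le C\big(\|Au\|_N\|v\|_N+\|u\|_N\|A'v\|_N\big),
\end{equation}
where $\|\cdot\|_N$ is the $\sC^N$-norm. We construct forms that violate this.

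The functions $w_1=\bar z_2/|z|^2$ and $w_2=-\bar z_1/|z|^2$ satisfy
$\dbar w_i=z_i\alpha$. Define
 $$f_k=\sum_{i=0}^k\frac{(-\lambda w_1)^i}{i!}z_1^{k-i},\qquad
   g_k=\sum_{i=0}^k\frac{(\lambda w_2)^i}{i!}z_2^{k-i}.$$
The sums telescope under $A$ and $A'$, respectively, and give
 $$Af_k=\lambda\frac{(-\lambda w_1)^k}{k!}\,\alpha,\qquad
   A'g_k=-\lambda\frac{(\lambda w_2)^k}{k!}\,\alpha.$$
Fix $\rho_0<a<b<\rho_1$. Choose disjoint compact intervals $I_1<I_2<I_3$ with
$I_1,I_2\subset(\rho_0,a)$ and $I_3\subset(b,\rho_1)$. Let $\chi_i=\chi_i(|z|^2)$
be smooth, equal to $0$ for $|z|$ below $I_i$ and to $1$ for $|z|$ above $I_i$. The
forms
\begin{align*}
 u_k&=A(\chi_1f_k)-\chi_3Af_k=f_k\dbar\chi_1+(\chi_1-\chi_3)Af_k,\\
 v_k&=A'(\chi_2g_k)-\chi_3A'g_k=g_k\dbar\chi_2+(\chi_2-\chi_3)A'g_k
\end{align*}
are supported in a fixed compact subset of $\Int\Omega$. They satisfy
$Au_k=-\dbar\chi_3\wedge Af_k$ and $A'v_k=-\dbar\chi_3\wedge A'g_k$.

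Put $\varepsilon_k=|\lambda|^k/k!$. We have $|w_1|,|w_2|\le|z|^{-1}$. Hence, on
$\Omega$, the derivatives of order at most $N$ of $w_1^iz_1^{k-i}$ and
$w_2^iz_2^{k-i}$ are bounded by $Ck^N|z|^{k-2i}$. Since $\varepsilon_k$ decays
faster than any exponential, it follows for $k\ge1$ that
\begin{equation}\label{eq:norms}
 \|u_k\|_N+\|v_k\|_N\le Ck^Na^k,\qquad
 \|Au_k\|_N+\|A'v_k\|_N\le Ck^N\varepsilon_kb^{-k}.
\end{equation}

Next we compute the pairing. The supports of $\dbar\chi_1$ and $v_l$ are disjoint,
and $\alpha\wedge\alpha=0$. So
 $$u_k\wedge v_l=g_l\,Af_k\wedge\dbar\chi_2
  =\frac{(-\lambda)^{k+1}}{k!}\,g_l\,w_1^k\,\frac{\chi_2'(|z|^2)}{|z|^2}\,
   d\bar z_1\wedge d\bar z_2.$$
Up to radial factors, the terms of $g_lw_1^k$ are $\bar z_1^iz_2^{l-i}\bar z_2^k$.
Their means over spheres vanish unless $i=0$ and $l=k$. The mean of
$|z_2|^{2k}/|z|^{2k}$ is $1/(k+1)$, and the integral of $\chi_2'(|z|^2)|z|^{-2}$
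over $\C^2$ is $\pi^2$. Therefore
\begin{equation}\label{eq:pairing}
 |\langle u_k,v_l\rangle|=4\pi^2\varepsilon_{k+1}\,\delta_{kl}.
\end{equation}

Let $r$ be the rank of $R_1$. For each $k$ there is a form
$u=\sum_{i=0}^rc_iu_{k+i}$ in $\ker R_1$ with $\max_i|c_i|=1$. Take $v=v_{k+i}$ for
an index $i$ with $|c_i|=1$. Then \eqref{eq:continuity}, \eqref{eq:norms} and
\eqref{eq:pairing} yield
 $$c\,k^{-r-1}\varepsilon_k\le|\langle u,v\rangle|
   \le Ck^{2N}\varepsilon_k\,(a/b)^k$$
with positive constants independent of $k$. This is false for large $k$.
\end{proof}

The theorem applies to every concentric subshell of $\Omega$. By Lemma
\ref{lem:corner}, the trace operators of a Fredholm problem for $\fA_\lambda$
cannot all vanish on the test forms of such a subshell. The smoothing terms in
Theorem \ref{thm:cauchy} can thus, in general, not even be confined to a thin collar
of the boundary.

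\end{document}
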